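# Strong margin adaptivity beyond nested models: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model selection procedure is strongly margin adaptive if it does as well as the best model when each model is credited with its own margin condition. Arlot and Bartlett proved that this is possible for nested models and impossible for one non-nested pair, and they asked where the boundary lies. We locate it for binary classification with VC models. Adaptation is possible if and only if, on every finite set, any two classifiers from two models can be spliced into a labelling that both models realize. Under this condition, a data-driven penalty gives an oracle inequality with leading constant one and no dependence on the number of models. Without it, every estimator loses a factor of order at least $\sqrt n/\ln n$. The prunings of a tree satisfy the condition, while regular histograms and variable selection do not. These results hold at a fixed confidence level. In expectation, the exact price of adaptation under the condition is $\ln n/\ln\ln n$, except for trivial collections. The upper bounds come from an oracle inequality for non-nested models that holds for every bounded loss.

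*Keywords:* adaptivity; local Rademacher complexity; margin condition; model selection; oracle inequalities; VC dimension.

## 1. Introduction

Let $(X_i,Y_i)_{1\le i\le n}$ be independent observations with distribution $P$ on $\mathcal X\times\{0,1\}$, and let $P_n$ be their empirical measure. A classifier $t$ has loss $f_t(x,y)=\mathbf 1_{t(x)\ne y}$. With $\eta(x)=\mathbb P(Y=1\mid X=x)$, the Bayes classifier is $s=\mathbf 1_{\eta\ge1/2}$, and the excess risk of $t$ is
$$\ell(t)=P(f_t-f_s)=\mathbb E\big[|2\eta(X)-1|\,\mathbf 1_{t(X)\ne s(X)}\big].\tag{1}$$

We are given a collection $(S_m)_{m\in\mathcal M}$ of non-empty sets of classifiers, called models, each of finite VC dimension. We write $V_m$ for the larger of $1$ and this dimension, $b_m=\inf_{t\in S_m}\ell(t)$ for the bias, and $\hat s_m$ for an empirical risk minimizer in $S_m$.

Throughout, $\operatorname{Log}x=1+\ln\max\{x,1\}$, and $C$ is a numerical constant that may change between occurrences. Collections and models are countable, which removes measurability questions.

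### 1.1. Margin condition

Following Mammen and Tsybakov [15], fast rates are usually derived from a margin condition. Its *local* form [1, 11] reads
$$\forall t\in S_m,\qquad \ell(t)\ge\varphi_m\Big(\sqrt{\operatorname{var}_P(f_t-f_s)}\Big),\tag{2}$$
where $\varphi_m$ is convex and non-decreasing, $\varphi_m(0)=0$, and we normalize $\varphi_m(1)\le1$. This function is unknown and can vary greatly with $m$.

For a model of dimension $V$ and $\varphi_m(x)=hx^2$, the relevant rate is
$$R_n(V,h)=\min\Big\{\sqrt{\frac Vn},\ \frac{V\operatorname{Log}(nh^2/V)}{nh}\Big\}.$$
Massart and Nédélec [17] proved that empirical risk minimization attains it when $s\in S_m$. They also proved that it is the minimax rate for rich classes when $h$ stays away from $1$.

### 1.2. Adaptive model selection

Let $h_m$ be the largest $h\in[0,1]$ for which (2) holds with $\varphi_m(x)=hx^2$. The natural benchmark is
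$$\mathcal O_n(P)=\inf_{m\in\mathcal M}\{b_m+R_n(V_m,h_m)\}.$$
The *price of adaptation* $\rho_n$ is the infimum of the numbers $\rho$ for which some estimator $\hat s$ satisfies
$$\forall P,\qquad \mathbb P\big(\ell(\hat s)\le\rho\,\mathcal O_n(P)\big)\ge 3/4 .$$
Its analogue in expectation is $\bar\rho_n=\inf_{\hat s}\sup_P\mathbb E[\ell(\hat s)]/\mathcal O_n(P)$. Estimators may be randomized and need not belong to any model. Strong margin adaptivity, in the sense of [1], asks for a bounded price.

### 1.3. Related results

Adaptation to a margin condition shared by all models is well understood [11, 12, 18]. For tree pruning under such a condition, see [5].

Less is known when $\varphi_m$ depends on $m$. Koltchinskii [11] needs either the knowledge of the $\varphi_m$, or nested models one of which contains the target. Arlot and Bartlett [1, Theorem 1 and Corollary 1] proved that local Rademacher penalties adapt for every nested collection. Their remainder contains $\ln\operatorname{Card}\mathcal M$, and their leading constant exceeds one. Also for nested models, Bartlett [2] obtained leading constant one with penalties that bound the estimation error. Model-dependent conditions appear in transfer learning as well, again for nested models [7].

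In the other direction, Theorem 2 of [1] shows that selecting between the two constant classifiers costs a factor $\sqrt n/\ln n$. Section 1.5 of [1] asks where the boundary between these two situations lies. We know of no earlier answer.

### 1.4. Main results

The boundary is given by a combinatorial property.

**Definition.** Two models $S,S'$ *splice* on a finite set $A\subset\mathcal X$ if, for all $t\in S$ and $t'\in S'$, there are $u\in S$ and $u'\in S'$ such that
$$\forall x\in A,\qquad u(x)=u'(x)\in\{t(x),t'(x)\}.$$
A collection is *spliceable* if any two of its models splice on every finite set.

Nested collections are spliceable, and so is the collection of all prunings of a tree. Leaving aside the trivial case where all models have the same traces on finite sets, we prove the following dichotomy.

| Collection | $\rho_n$ | $\bar\rho_n$ |
|---|---|---|
| spliceable | at most a numerical constant | of order $\ln n/\ln\ln n$ |
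| not spliceable | at least of order $\sqrt n/\ln n$ | at least of order $\sqrt n/\ln n$ |

Two facts lie behind the upper bounds. In a spliceable collection, the bias of the intersection of two models is, in effect, at most the sum of their biases. Moreover, the union of all models of dimension at most $V$ has dimension at most $CV$.

Section 2 sets up a general framework. Section 3 contains the oracle inequalities and Section 4 the lower bounds. Section 5 treats collections that splice only on small sets and gives examples. A discussion follows in Section 6, and the proofs are in Section 7.

## 2. The general empirical minimization framework

Let $\xi_1,\dots,\xi_n$ be independent with distribution $P$. Let $\mathcal F$ be a class of $[0,1]$-valued functions on which $f\mapsto Pf$ has a minimizer $f^\star$. We write $\ell(f)=P(f-f^\star)$ and $\nu=P-P_n$. Classification is recovered by identifying $t$ with $f_t$.

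For a model $\mathcal F_m\subset\mathcal F$, let $b_m=\inf_{\mathcal F_m}\ell$, let $\hat f_m$ minimize $P_nf$ over $\mathcal F_m$, and let $L_m=P_n\hat f_m$. The true and empirical minimal sets are
$$\mathcal F_m(\delta)=\{f\in\mathcal F_m:\ell(f)\le b_m+\delta\},\qquad \widehat{\mathcal F}_m(\delta)=\{f\in\mathcal F_m:P_nf\le L_m+\delta\}.$$
We also set $Z_m(\delta)=\sup_{f,g\in\mathcal F_m(\delta)}|\nu(f-g)|$.

In this framework we assume that any two models intersect and that the minimizers defining the procedures exist. The role of nestedness is taken by the quantity
$$\Delta(P)=\sup_{m,m'}\Big[\inf_{\mathcal F_m\cap\mathcal F_{m'}}\ell-b_m-b_{m'}\Big]_+ .$$
It vanishes for nested models, and for many others (Section 5.2).

## 3. Margin-adaptive model selection without nestedness

### 3.1. General result

For each $m$, let $\widehat\Psi_m$ be a data-dependent map from the non-empty subsets of $\mathcal F_m$ to $[0,\infty)$, non-decreasing for inclusion. It is meant to bound the oscillation of $\nu$ on a set. For $z\ge0$, define
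$$T_m(z)=\sup_{y\ge0}\Big\{2\widehat\Psi_m\big(\widehat{\mathcal F}_m(2y)\big)-\frac{(y-z)_+}{8}\Big\}.$$
This function is non-decreasing and $\frac18$-Lipschitz. As in [14], we localize with a linear offset instead of a fixed point.

Let $c_m=L_m+2T_m(0)$, $c_*=\inf_mc_m$ and $L_{m,m'}=\inf_{f\in\mathcal F_m\cap\mathcal F_{m'}}P_nf$. The procedure is
$$\hat\lambda=\sup_{m,m'}\big[L_{m,m'}-c_m-2(c_{m'}-c_*)\big]_+,\qquad \hat m\in\arg\min_m\big\{L_m+2T_m(2\hat\lambda)\big\}.\tag{3}$$
Thus all penalties are computed at a common level, chosen high enough for the empirical minimal sets of competing models to meet.

**Theorem 1.** *Let $\Delta\ge0$. Consider any sample for which*
$$\forall m,\ \forall\delta>0,\qquad Z_m(\delta)\le\widehat\Psi_m(\mathcal F_m(\delta)),\tag{4}$$
$$\forall m,m',\qquad\inf_{\mathcal F_m\cap\mathcal F_{m'}}\ell\le\ell(\hat f_m)+\ell(\hat f_{m'})+\Delta.\tag{5}$$
*Then, for every $\varepsilon\in(0,1]$,*
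$$\ell(\hat f_{\hat m})\le\inf_m\Big\{(1+\varepsilon)b_m+\varepsilon\Delta+\sup_{\delta>0}\big[360\,\widehat\Psi_m(\mathcal F_m(\delta))-\varepsilon\delta\big]\Big\}.$$

Theorem 1 is proved in Section 7.1. Condition (5) always holds with $\Delta=\Delta(P)$. The theorem is deterministic, so it also applies to data-dependent models.

### 3.2. Local Rademacher complexities

Let $\omega_1,\dots,\omega_n$ be independent random signs and let $\tau_m\ge1$. Define
$$\widehat\Psi_m(\mathcal G)=K\Big[\sup_{f,g\in\mathcal G}\Big|\frac1n\sum_{i=1}^n\omega_i(f-g)(\xi_i)\Big|+\operatorname{diam}_{L^2(P_n)}(\mathcal G)\sqrt{\frac{\tau_m}n}+\frac{\tau_m}n\Big],$$
$$U_m(\delta)=\mathbb EZ_m(\delta)+\operatorname{diam}_{L^2(P)}(\mathcal F_m(\delta))\sqrt{\frac{\tau_m}n}+\frac{\tau_m}n .$$

**Corollary 1.** *For a suitable numerical constant $K$, with probability at least $1-18\log_2(8n)\sum_me^{-\tau_m}$, procedure (3) satisfies, for every $\varepsilon\in(0,1]$,*
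$$\ell(\hat f_{\hat m})\le\inf_m\Big\{(1+\varepsilon)b_m+\varepsilon\Delta(P)+\sup_{\delta>0}\big[CU_m(\delta)-\varepsilon\delta\big]\Big\}.$$

Corollary 1 is proved in Section 7.1.

*Remark 1.*

1. Let $\bar\delta_m$ be the ideal local complexity of [1, 11], built with constants $\overline K$ and $q$. By its definition, $U_m(\delta)\le\max\{\delta,\bar\delta_m\}/(2q\overline K)$. If $2q\overline K\ge C$, the choice $\varepsilon=C/(2q\overline K)$ therefore bounds the supremum above by $\varepsilon\bar\delta_m$. So the guarantee of [1, Corollary 1] extends from nested collections to all those with $\Delta(P)=0$, and its terms involving $\varphi_m^\star$ are no longer needed.
2. Our procedure does not depend on $\varepsilon$, $\overline K$ or $q$. The leading constant can thus be brought to one without changing the penalty, a property sought in [1, Remark 2].
3. For nested models, $L_{m,m'}=\max\{L_m,L_{m'}\}$, so $\hat\lambda=0$. The procedure is then of the kind studied in [2].

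### 3.3. Spliceable collections of VC classes

We return to classification. Fix $\tau\ge1$, let $d_n(t,u)=P_n(t\ne u)$, and define
$$\psi_V(x)=\sqrt{\frac{x\,(V\operatorname{Log}(1/x)+\tau)}n}+\frac{V\operatorname{Log}(n/V)+\tau}n ,$$
where the first term is zero at $x=0$. We use (3) with
$$\widehat\Psi_m(\mathcal G)=K\psi_{V_m}\Big(\sup_{t,u\in\mathcal G}d_n(t,u)\Big).$$
Here $L_{m,m'}$ is taken to be the smallest empirical error of a labelling of $X_1,\dots,X_n$ realized by both $S_m$ and $S_{m'}$.

The criterion depends on $m$ only through $V_m$ and the trace of $S_m$ on the sample, and it tends to infinity with $V_m$. Hence $\hat m$ exists.

**Theorem 2.** *There are numerical constants $K$ and $C$ such that, for every spliceable collection, every $n$ and every $P$, the following holds with probability at least $1-e^{-\tau}$. For all $(\varphi_m)$ satisfying (2) and all $\varepsilon\in(0,1]$,*
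$$\ell(\hat s_{\hat m})\le\inf_m\Big\{(1+\varepsilon)b_m+\sup_{0\le x\le1}\big[C\psi_{V_m}(x^2)-\varepsilon\varphi_m(x)\big]\Big\}.$$

**Corollary 2.** *On the same event, suppose that $S_m$ satisfies (2) with $\varphi_m(x)=(hx^2)^\kappa$, where $h\in[0,1]$ and $\kappa\ge1$. Let $\Lambda=V_m\operatorname{Log}(nh^2/V_m)+\tau$. Then, for all $\varepsilon\in(0,1]$,*
$$\ell(\hat s_{\hat m})\le(1+\varepsilon)b_m+C\min\Big\{\sqrt{\frac{V_m+\tau}n},\ \Big(\frac{\Lambda}{\varepsilon nh}\Big)^{\kappa/(2\kappa-1)}\Big\}.$$
*In particular, $\ell(\hat s_{\hat m})\le C\tau\,\mathcal O_n(P)$.*

Both results are proved in Section 7.2.

*Remark 2.*

1. No weights are assigned to the models, although infinitely many of them may share the same dimension.
2. For $\kappa=1$, optimizing $\varepsilon$ gives an inequality with leading constant one:
$$\ell(\hat s_{\hat m})\le b_m+C\Big(\sqrt{\frac{b_m\Lambda}{nh}}+\frac{\Lambda}{nh}\Big).$$

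## 4. Lower bounds

### 4.1. Splicing is necessary

A single failure of the splicing property rules out adaptation.

**Theorem 3.** *Suppose that two models of the collection, with $V_m,V_{m'}\le V$, fail to splice on a set of cardinality $N$. For every $n\ge N$ and every estimator $\hat s$, there is a distribution $P$ such that*
$$\mathcal O_n(P)\le\frac{2V\operatorname{Log}n}{n}\qquad\text{and}\qquad\mathbb P\Big(\ell(\hat s)\ge\frac1{4\sqrt{Nn}}\Big)>\frac14 .$$
*Consequently, $4\bar\rho_n\ge\rho_n\ge\sqrt{n/N}\,/\,(8V\operatorname{Log}n)$.*

Theorem 3 is proved in Section 7.3, by extending the two-point argument of [1, Theorem 2]. Together with Corollary 2 for $\tau=2$, it gives the characterization.

**Corollary 3.** *For a collection of VC classes, the following are equivalent:*

1. *The collection is spliceable.*
2. *$\rho_n\le C$ for all $n$, where $C$ is a numerical constant.*
3. *$\liminf_n\rho_n\ln n/\sqrt n=0$.*

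For a finite collection that is not spliceable, the order $\sqrt n/\ln n$ is exact. Indeed, empirical risk minimization over the union has expected excess risk at most $\min_mb_m+O(n^{-1/2})$, while $\mathcal O_n(P)\ge\operatorname{Log}(n)/(2n)$ by (7) below.

### 4.2. The price of adaptation in expectation

The procedure of Theorem 2 depends on the confidence level. Passing to expectations has an unavoidable cost, even for two nested models.

**Theorem 4.**

1. *For every spliceable collection and every $n\ge16$, $\ \bar\rho_n\le C\ln n/\ln\ln n$.*
2. *If two models of a collection have different traces on some finite set, then $\liminf_n\bar\rho_n\ln\ln n/\ln n>0$.*

Theorem 4 is proved in Section 7.3. The lower bound uses the unbalanced two-point argument of Lepskii [13] and Brown and Low [4].

## 5. General collections of models

### 5.1. Collections that splice on small sets

When the collection changes with $n$, a quantitative form of Corollary 3 is more useful. Let $N$ be the smallest cardinality of a set on which two models fail to splice.

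**Theorem 5.** *There is a numerical constant $C_0$ such that, if $\sup_mV_m\le V$ and $C_0V<N<\infty$, then for every $n$,*
$$\rho_n\le C\sqrt{V(1+n/N)} .$$

Theorem 5 is proved in Section 7.2. For fixed $V$, the price is therefore bounded as long as $n\le N$. Beyond that point, Theorems 3 and 5 show that it equals $\sqrt{n/N}$ up to a factor $\ln n$.

### 5.2. Histograms, trees and variable selection

For a finite measurable partition $\Pi$ of $\mathcal X$, the histogram model consists of the classifiers that are constant on each cell. Call a family of partitions *laminar* if any two of their cells are nested or disjoint.

**Proposition 1.**

1. *A collection of histogram models is spliceable if and only if its partitions are laminar.*
2. *Consider any loss $c(t(x),y)\in[0,1]$, with a Bayes predictor that minimizes the conditional risk at almost every $x$. Fix a set $G$ of predictors. Let $S_\Pi$ consist of the predictors that agree with some element of $G$ on each cell of $\Pi$. If the partitions are laminar, then $\Delta(P)=0$ for every $P$.*

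Proposition 1 is proved in Section 7.4. It shows that strong margin adaptivity is possible over all finite prunings of a fixed tree, even an infinite one.

By contrast, adaptation fails for regular histograms on $[0,1)$ as soon as the collection contains two numbers of bins neither of which divides the other. On $\{0,1\}^p$, it fails for the models "$t$ depends only on the coordinates in $I$" as soon as two of the sets $I$ are not nested.

## 6. Discussion

### 6.1. Can a nested collection do as well?

Section 6.2 of [1] considers making a collection nested before selecting. The following example shows that Theorem 2 cannot be obtained in this way.

Let $\mathcal X=\{a,b\}$, with the spliceable pair $\{0,\mathbf 1_a\}$ and $\{0,\mathbf 1_b\}$. Let $\beta=n^{-1/2}\le1/4$, $\mathbb P(X=b)=\beta$, $\eta(b)=1$ and $\eta(a)=1/2-\beta$. The second model has no bias and has margin parameter $1$, so $\mathcal O_n(P)\le\operatorname{Log}(n)/n$.

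Any model that omits $\mathbf 1_b$ has bias at least $\beta$. Any model that contains $\mathbf 1_a$ has margin parameter at most $7\beta$, because $\ell(\mathbf 1_a)\le3\beta$ and the corresponding variance is $1-\ell(\mathbf 1_a)^2\ge7/16$. A benchmark below $\beta/7$ thus requires a model containing $\mathbf 1_b$ but not $\mathbf 1_a$.

Exchanging $a$ and $b$ gives the opposite requirement. Every nested collection therefore loses a factor of order $\sqrt n/\ln n$ for one of the two distributions.

### 6.2. Limits of the results

Necessity is proved only for the 0–1 loss. For other losses the boundary can differ: least squares, for example, always satisfies a global margin condition.

The benchmark $R_n(V,h)$ is a worst-case rate, and its logarithm can be unnecessary for particular classes or without noise [17]. For $\kappa>1$, it can be removed for a single class containing $s$ under the stronger pointwise noise condition of Tsybakov [8].

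Finally, we have not optimized the constants or studied how to compute (3).

## 7. Proofs

We use three classical results.

**(T1) Talagrand's inequality** [16]. Let $\mathcal H$ be a countable class of functions with $|g|\le1$ and $Pg^2\le\sigma^2$ for all $g\in\mathcal H$, and let $Z=\sup_{\mathcal H}|\nu g|$. With probability at least $1-2e^{-\tau}$,
$$|Z-\mathbb EZ|\le\tfrac12\mathbb EZ+C\big(\sigma\sqrt{\tau/n}+\tau/n\big).$$

**(T2) Entropy bounds.** A class of classifiers of VC dimension at most $v$, where $v\ge1$, has $L^2(Q)$ covering numbers at most $(C/r)^{Cv}$ for all $Q$ and all radii $r\le1$ [9]. If the class $\mathcal H$ in (T1) satisfies such a bound and $0<\sigma\le1$, then by [6, Proposition 2.1],
$$\mathbb EZ\le C\Big(\sigma\sqrt{v\operatorname{Log}(1/\sigma)/n}+v\operatorname{Log}(1/\sigma)/n\Big).$$

**(T3) Nets** [3]. Consider a class of sets of VC dimension at most $v$, where $v\ge1$, a probability measure $\mu$, and $\theta\in(0,1]$. With probability at least $1/2$, a sample of size $\lfloor Cv\operatorname{Log}(1/\theta)/\theta\rfloor$ from $\mu$ is a *$\theta$-net*: it meets every set of the class whose measure exceeds $\theta$.

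We also record two elementary facts. Since $1+2\ln x\le2x$,
$$\frac{\operatorname{Log}(uh^2)}h\le\frac{2\operatorname{Log}(ug^2)}g\qquad(u>0,\ 0<g\le h).\tag{6}$$
In particular, $\operatorname{Log}u\le2\sqrt u$ for $u\ge1$. As $R_n(V,h)$ is non-decreasing in $V$, it follows that
$$R_n(V,h)\ge\operatorname{Log}(n)/(2n).\tag{7}$$

### 7.1. Oracle inequalities

Theorem 1 follows from two deterministic lemmas. The first compares two empirical minimizers through a function common to both models. For nested models, this is the idea of [2].

**Lemma 1.** *Assume (5) and*
$$\forall m,\ \forall f\in\mathcal F_m,\qquad|\nu(f-\hat f_m)|\le T_m(P_nf-L_m).\tag{8}$$
*Then $\ell(\hat f_{\hat m})\le b_j+12\,T_j(5b_j+5\Delta)$ for every $j\in\mathcal M$.*

*Proof.* Write $r_m=\ell(\hat f_m)$, $p_m=T_m(0)$, $a_m=T_m(2\hat\lambda)$ and $k=\hat m$. We treat infima over intersections as attained. The general case follows by taking minimizing sequences.

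*Step 1: comparison of $k$ with another model.* The Lipschitz property gives $c_m\le L_m+2a_m\le c_m+\hat\lambda/2$. Hence $c_k\le c_*+\hat\lambda/2$. By the definition of $\hat\lambda$, for every $m$,
$$L_{m,k}\le\hat\lambda+c_m+2(c_k-c_*)\le2\hat\lambda+L_m+2a_m .$$
Let $y=(L_m+2a_m)-(L_k+2a_k)\ge0$, and let $u\in\mathcal F_m\cap\mathcal F_k$ attain $L_{m,k}$. Then
$$P_nu-L_m\le2\hat\lambda+2a_m,\qquad P_nu-L_k\le2\hat\lambda+2a_k+y .$$
Applying (8) to $u$ in both models gives
$$\begin{aligned}r_k-r_m&=L_k-L_m+\nu(\hat f_k-u)+\nu(u-\hat f_m)\\&\le(2a_m-2a_k-y)+\tfrac54a_k+\tfrac y8+\tfrac54a_m\ \le\ \tfrac{13}4a_m .\end{aligned}\tag{9}$$

*Step 2: bounds within one model.* Let $f\in\mathcal F_m$ and
$$z=P_nf-L_m=\ell(f)-r_m-\nu(f-\hat f_m)\ge0.$$
By (8), $|\nu(f-\hat f_m)|\le p_m+z/8$. This gives $r_m-\ell(f)\le p_m-7z/8$. Substituting the expression for $z$ also bounds the deviation in terms of $\ell(f)$. We obtain
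$$r_m\le b_m+p_m,\qquad|\nu(f-\hat f_m)|\le\tfrac17\big(8p_m+\ell(f)-r_m\big).\tag{10}$$

*Step 3: the size of $\hat\lambda$.* Given $m,m'$, use (5) to choose $u\in\mathcal F_m\cap\mathcal F_{m'}$ with $\ell(u)\le r_m+r_{m'}+\Delta$. By (10),
$$L_{m,m'}-c_m\le r_{m'}+\Delta+\tfrac17(8p_m+r_{m'}+\Delta)-2p_m\le\tfrac87(r_{m'}+\Delta).$$
Make the same choice for the pair $(m',j)$ and apply (10) in both models. Then
$$|\nu(\hat f_{m'}-\hat f_j)|\le\tfrac17(8p_{m'}+8p_j+r_{m'}+r_j+2\Delta).$$
Therefore
$$\begin{aligned}c_{m'}-c_*\ge c_{m'}-c_j&=r_{m'}-r_j-\nu(\hat f_{m'}-\hat f_j)+2p_{m'}-2p_j\\&\ge\tfrac17(6r_{m'}-8r_j-22p_j-2\Delta).\end{aligned}$$
Insert these bounds into (3). The coefficient of $r_{m'}\ge0$ is $-4/7$, so
$$\hat\lambda\le\tfrac17(16r_j+44p_j+12\Delta)\le\tfrac17(16b_j+60p_j+12\Delta).$$
Thus $2\hat\lambda\le5(b_j+\Delta)+18p_j$, and $a_j\le\frac{13}4T_j(5b_j+5\Delta)$. We conclude with (9) and (10), since $1+(13/4)^2\le12$. ∎

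The second lemma passes between true and empirical minimal sets, along the lines of [11].

**Lemma 2.** *Condition (4) implies (8). If moreover $\widehat\Psi_m(\mathcal F_m(\delta))\le B+\alpha\delta$ for all $\delta>0$, with $0\le\alpha\le1/48$, then $T_m(z)\le3B+6\alpha z$ for all $z\ge0$.*

*Proof.* We drop the index $m$. Let $E(f)=\ell(f)-b$, $\widehat E(f)=P_nf-L$, and $\zeta=\sup_{\delta>0}\{Z(\delta)-\delta/4\}\in[0,2]$. For $f,g$ in the model,
$$|\nu(f-g)|\le\zeta+\tfrac14\max\{E(f),E(g)\}.$$
Letting $E(g)\to0$ gives the first inequality below, and taking $g=\hat f$ gives the second:
$$E(f)\le\tfrac43\big(\widehat E(f)+\zeta\big),\qquad\widehat E(f)\le\tfrac54E(f)+\zeta.\tag{11}$$

By definition, $\widehat\Psi(\widehat{\mathcal F}(y))\le\frac12T(y/2)$. So (4) and (11) give
$$Z(\delta)\le\tfrac12T\big(\tfrac58\delta+\tfrac12\zeta\big)\le\tfrac12T(0)+\tfrac5{128}\delta+\tfrac1{32}\zeta ,$$
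which implies $\zeta\le T(0)$. If $\widehat E(f)=z$, then $f$ and $\hat f$ belong to $\mathcal F(\delta)$ for all $\delta>\frac43(z+\zeta)$. Hence
$$|\nu(f-\hat f)|\le\tfrac12T\big(\tfrac56z+\tfrac43\zeta\big)\le\tfrac12T(z)+\tfrac1{12}\zeta\le T(z).$$

Under the additional assumption, $\zeta\le B$. By (11),
$$2\widehat\Psi(\widehat{\mathcal F}(2y))\le2B+\tfrac83\alpha(2y+B)\le3B+6\alpha y .$$
The bound on $T$ follows because $6\alpha\le1/8$. ∎

*Proof of Theorem 1.* Apply Lemma 2 with $\alpha=\varepsilon/360$ and $B=\sup_\delta[\widehat\Psi_m(\mathcal F_m(\delta))-\alpha\delta]\ge0$. Lemma 1 then gives $\ell(\hat f_{\hat m})\le b_m+36B+\varepsilon(b_m+\Delta)$, which implies the claim. ∎

*Proof of Corollary 1.* Fix $m$ and $\delta$, and drop them from the notation. Let $\mathcal H$ be the set of differences of elements of $\mathcal F_m(\delta)$, and let $W$ be the Rademacher supremum over $\mathcal H$. Let $D$ and $\widehat D$ be the true and empirical diameters of $\mathcal F_m(\delta)$, and put $\widehat U=W+\widehat D\sqrt{\tau/n}+\tau/n$.

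Symmetrization and contraction give
$$\mathbb EZ\le2\mathbb EW,\qquad\mathbb EW\le2\mathbb EZ+D/\sqrt n,\qquad\mathbb E\sup_{g\in\mathcal H}|\nu g^2|\le8\mathbb EW.$$
Apply (T1) to these three suprema. With probability at least $1-6e^{-\tau}$,
$$\max\{Z,W,|\widehat D^2-D^2|\}\le CU,\qquad U\le C\big(W+D\sqrt{\tau/n}+\tau/n\big).$$
Since $|\widehat D-D|\le C\sqrt U$, we get $\widehat U\le CU$ and $U\le C\widehat U+C(U\widehat U)^{1/2}$. Thus $Z\le CU$ and $U/C\le\widehat U\le CU$.

It remains to make this uniform in $\delta$. We have $\tau/n\le U(\delta)\le4\tau$. So $(0,\infty)$ splits into at most $\log_2(8n)$ intervals, on each of which $u\le U(\delta)<2u$ for some constant $u$. On such an interval, consider the events
$$\{Z(\delta)\le2Cu\},\qquad\{\widehat U(\delta)\ge u/C\},\qquad\{\widehat U(\delta)\le2Cu\}.$$
Each of these three families is monotone in $\delta$, so its intersection over the interval has probability at least $1-6e^{-\tau}$.

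Take a union bound over families, intervals and models. With the stated probability, $Z_m(\delta)\le K\widehat U_m(\delta)\le CU_m(\delta)$ for all $m$ and $\delta$, where $K$ is numerical. Theorem 1 applies. ∎

### 7.2. Collections of VC classes

Let $\mathcal U_V=\bigcup_{m:V_m\le V}S_m$. The counting in the next lemma resembles that used for non-clashing teaching [10].

**Lemma 3.** *There is a numerical integer $C_0$ such that, if any two models splice on every set of cardinality $C_0V$, then $\mathcal U_V$ has VC dimension less than $C_0V$.*

*Proof.* Suppose that $\mathcal U_V$ shatters a set $A$ of cardinality $M=C_0V$. For each $y\in\{0,1\}^A$, choose a model with $V_m\le V$ whose trace $S^y$ on $A$ contains $y$.

Call $B\subset A$ *good for $y$* if every $z\in S^y$ that agrees with $y$ on $B$ is within Hamming distance $M/8$ of $y$. Apply (T3) with the uniform measure on $A$ and $\theta=1/8$, and average over $y$. This yields a set $B$, with $|B|\le CV$, that is good for at least $2^{M-1}$ labellings.

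Suppose that $B$ is good for $y$ and $y'$, and that they agree on $B$. Splicing gives $z\in S^y\cap S^{y'}$ that agrees with both on $B$. Hence $y$ and $y'$ are within distance $M/4$ of each other.

By Hoeffding's inequality, a Hamming ball of radius $M/4$ has at most $2^Me^{-M/8}$ elements. Therefore $2^{M-1}\le2^{|B|}2^Me^{-M/8}$, so $M\le6(CV+1)$. This is false for $C_0$ large enough. ∎

Write $d(t,u)=P(t\ne u)$ and $x_0=\psi_V(0)\ge V/n$. The function $\psi_V$ is non-decreasing and $\psi_V(x)/x$ is non-increasing, so $\psi_V$ is subadditive. Also, $\psi_V(x)\le\sqrt{xx_0}+x_0$ for $x\ge x_0$. It follows that, for all $x\ge0$ and $a\ge1$,
$$\psi_V(x)\le\sqrt{xx_0}+2x_0,\qquad\psi_V(a(x+x_0))\le3a\,\psi_V(x).\tag{12}$$

The next lemma is a standard uniform Bernstein inequality; compare [8, Lemma 2].

**Lemma 4.** *There is a numerical constant $K$ with the following property. If $\mathcal U$ has VC dimension at most $C_0V$, then with probability at least $1-e^{-\tau-V}$, all $t,u\in\mathcal U$ satisfy*
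$$|\nu(f_t-f_u)|\le K\psi_V(d_n),\qquad\psi_V(d_n)\le K\psi_V(d),\qquad d\le2d_n+K\psi_V(0),$$
*where $d=d(t,u)$ and $d_n=d_n(t,u)$.*

*Proof.* It suffices to prove
$$\max\{|\nu(f_t-f_u)|,\,|d-d_n|\}\le C\psi_V(d).\tag{13}$$
Indeed, the first part of (12) then gives $|d-d_n|\le d/2+Cx_0$, and the second part yields the claims.

Inequality (13) is trivial if $V>n$. Otherwise, for each integer $j\ge0$ with $2^{-j}\ge V/n$, consider the class of functions $f_t-f_u$ and $|t-u|$ with $d(t,u)\le2^{-j}$. Apply (T2), and (T1) at level $\tau+V+j+2$. With the stated probability, for all these $j$, the supremum of $|\nu|$ over the $j$th class is at most $C\psi_V(2^{-j})$.

Each pair $(t,u)$ satisfies $d\le2^{-j}\le2(d+x_0)$ for one such $j$, so (12) gives (13). ∎

*A common bound for Theorems 2 and 5.* Under the assumptions of either theorem, Lemmas 3 and 4 apply to $\mathcal U_v$ for every value $v$ taken by the $V_m$. We work on the intersection of the resulting events. It has probability at least $1-e^{-\tau}\sum_{v\ge1}e^{-v}\ge1-e^{-\tau}$.

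For $\theta\in[0,1]$, define the enlarged models
$$\widetilde S_m=\{\tilde t\in\mathcal U_{V_m}:d_n(\tilde t,t)\le\theta\text{ for some }t\in S_m\}\supset S_m .$$
Let $\hat s$ be the output of (3) on these models, with $\widehat\Psi_m$ as in Section 3.3. Condition (4) holds by Lemma 4.

Put $\theta_m=2\theta+K\psi_{V_m}(0)$. Each $\tilde t\in\widetilde S_m$ is within $d$-distance $\theta_m$ of some $t\in S_m$. If $\tilde t$ lies in the $\delta$-minimal set of $\widetilde S_m$, then $\ell(t)\le b_m+\delta+\theta_m$. Let
$$x=\max\Big\{\sqrt{\operatorname{var}_P(f_t-f_s)},\ \ell(t)\Big\}\le1.$$
Then $d(t,s)=P(f_t-f_s)^2\le2x^2$. Moreover $\varphi_m(x)\le\ell(t)$, by (2) and because convexity gives $\varphi_m(y)\le y$ on $[0,1]$.

Apply this to two elements attaining the $d_n$-diameter of the minimal set, and keep the larger $x$. By Lemma 4 and (12), the value of $\widehat\Psi_m$ on that set is at most
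$$K^2\psi_{V_m}(4x^2+2\theta_m)\le C\big[\psi_{V_m}(x^2)+\psi_{V_m}(\theta)\big],\qquad\text{where }\varphi_m(x)\le b_m+\delta+\theta_m .$$

Suppose that the enlarged models satisfy (5). Theorem 1 then gives, for a numerical $C_1\ge1$ and all $m$ and $\varepsilon$,
$$\ell(\hat s)\le(1+2\varepsilon)b_m+\varepsilon(\Delta+2\theta)+C_1\psi_{V_m}(\theta)+\Gamma_m(\varepsilon),\tag{14}$$
where $\Gamma_m(\varepsilon)=\sup_{0\le x\le1}[C_1\psi_{V_m}(x^2)-\varepsilon\varphi_m(x)]$.

To check (5), we use the following consequence of (1). For any classifiers $t,t',u$,
$$\ell(u)\le\ell(t)+\ell(t')+P(u\ne t=t').\tag{15}$$
Indeed, outside $\{u\ne t=t'\}$, if $u$ differs from $s$ then so does $t$ or $t'$.

*Proof of Theorem 2.* Take $\theta=0$. Then $\widetilde S_m$ and $S_m$ have the same trace on the sample, so we may use $\hat s_m$ as the empirical minimizer in $\widetilde S_m$.

If $V_m\le V_{m'}$, any $u\in S_m$ that agrees on the sample with an element of $S_{m'}$ belongs to $\widetilde S_m\cap\widetilde S_{m'}$. The procedure on the enlarged models is therefore exactly that of Section 3.3.

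Let $V_m\le V_{m'}$, $t=\hat s_m$, $t'=\hat s_{m'}$ and $\gamma>0$. The sets $\{u\ne t=t'\}$, $u\in S_m$, form a VC class, so they have a finite $\gamma$-net for the law of $X$. Splice $t$ and $t'$ on the union of this net and the sample.

The resulting $u\in S_m$ belongs to $\widetilde S_m\cap\widetilde S_{m'}$. The set $\{u\ne t=t'\}$ misses the net, so it has measure at most $\gamma$. Using (15) and letting $\gamma\to0$ proves (5) with $\Delta=0$.

Since $C_1\psi_{V_m}(0)\le\Gamma_m(\varepsilon/2)$, inequality (14) at $\varepsilon/2$ gives $\ell(\hat s_{\hat m})\le(1+\varepsilon)b_m+2\Gamma_m(\varepsilon/2)$. This is the claim with $C=2C_1$. ∎

*Proof of Corollary 2.* As $\ell\le1$, it suffices to prove
$$\min\{1,\Gamma_m(\varepsilon)\}\le C\min\Big\{\sqrt{\frac{V_m+\tau}n},\ \Big(\frac{\Lambda}{\varepsilon nh}\Big)^{\kappa/(2\kappa-1)}\Big\}.\tag{16}$$
Write $V=V_m$. The first bound is trivial if $V+\tau>n$. Otherwise it follows from $\Gamma_m(\varepsilon)\le C_1\psi_V(1)$ and $\operatorname{Log}(n/V)\le2\sqrt{n/V}$.

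For the second bound we may assume $h>0$. Let $g=\varepsilon h/C_1$, $A=\Lambda/(ng)$ and $y_0=V/(ng^2)$. By (6), $\psi_V(0)\le2A$. The square root in $\psi_V(y)$ is at most $\sqrt{Agy}$ for $y\ge y_0$, and at most $\sqrt{Agy_0}\le A$ for $y\le y_0$. Since $\varepsilon(hy)^\kappa\ge C_1(gy)^\kappa$,
$$\Gamma_m(\varepsilon)\le C_1\Big(3A+\sup_{w\ge0}\big[\sqrt{Aw}-w^\kappa\big]\Big)\le C_1\big(3A+A^{\kappa/(2\kappa-1)}\big).$$
This proves the second bound when $A\le1$, and that bound is trivial when $A>1$. ∎

*Proof of Theorem 5.* Take $\tau=2$ and $\theta=\min\{1,C_2V\operatorname{Log}(N)/N\}$. Let $V_m\le V_{m'}$, $t\in S_m$ and $t'\in S_{m'}$. Consider two classes of sets, both of VC dimension at most $CV$:

- the sets $\{u\ne t=t'\}$, for $u\in S_m$, under the law of $X$;
- the sets $\{u\ne u'\}$, for $u\in S_m$ and $u'\in S_{m'}$, under the empirical law of $X$.

By (T3), if $C_2$ is large enough, some set of fewer than $N$ points is a $\theta$-net for both classes. Splicing $t$ and $t'$ on it gives $u,u'$ with $d_n(u,u')\le\theta$ and $P(u\ne t=t')\le\theta$. By (15),
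$$\inf_{\widetilde S_m\cap\widetilde S_{m'}}\ell\le b_m+b_{m'}+\theta.$$
Every element of $\widetilde S_m$ has excess risk at least $b_m-\theta_m$. So (5) holds with $\Delta=5\theta+2K\psi_V(0)$.

Use $\varphi_m(x)=h_mx^2$, for which $C_1\psi_{V_m}(\theta)\le\Gamma_m(\varepsilon)+\varepsilon\theta$. Let $Q=V(1+n/N)$. Since $\operatorname{Log}(N)/N\le(1+n/N)\operatorname{Log}(n)/n$, inequality (7) gives $\Delta+\theta\le CQR_n(V_m,h_m)$. By (14) and (16),
$$\ell(\hat s)\le3b_m+C(\varepsilon Q+1/\varepsilon)R_n(V_m,h_m).$$
Choose $\varepsilon=Q^{-1/2}$, and note that $e^{-2}<1/4$. ∎

### 7.3. Lower bounds and the price in expectation

*A two-point construction.* Let $S_0,S_1$ be models with $V_0,V_1\le V$. Let $y_0\ne y_1$ belong to their respective traces on a finite set $A$, and put $B=\{x\in A:y_0(x)=y_1(x)\}$. Call $y_j$ *isolated* if no other element of the trace of $S_j$ on $A$ agrees with it on $B$.

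Pick $x^*\in A\setminus B$, let $k=|B|+1\le|A|$, and let $g\in(0,1/2]$. Under $P_j$, the variable $X$ is uniform on $B\cup\{x^*\}$. On $B$, we set $Y=y_j(X)$. At $x^*$, we set $Y=y_j(x^*)$ with probability $(1+g)/2$.

The Bayes classifier of $P_j$ equals $y_j$ on the support. So, under $P_j$, we have $b_j=0$ and $h_j\ge g$. By (6),
$$\mathcal O_n(P_j)\le\frac{2V\operatorname{Log}(ng^2)}{ng}.\tag{17}$$

If $y_j$ is isolated, then $h_j\ge1/2$ under $P_j$. To see this, let $t\in S_j$ make $i$ errors on $B$. If $i=0$, then $t=s$ on the support. If $i\ge1$, then
$$\operatorname{var}(f_t-f_s)\le d(t,s)\le(i+1)/k\le2i/k\le2\ell(t).$$
Hence, for isolated $y_j$,
$$\mathcal O_n(P_j)\le\frac{2V\operatorname{Log}n}n.\tag{18}$$

For an estimator $\hat s$, let $\pi_j$ be the probability under $P_j$ that $\hat s(x^*)\ne y_j(x^*)$. On that event, $\ell(\hat s)\ge g/k$. Finally,
$$\operatorname{KL}(P_1^{\otimes n},P_0^{\otimes n})=\frac{ng}k\ln\frac{1+g}{1-g}\le\frac{4ng^2}k.\tag{19}$$

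*Proof of Theorem 3.* Let $S_0,S_1$ fail to splice on $A$, with $|A|=N$. A splice of two labellings $y_0,y_1$ of $A$ is a labelling that agrees with them wherever they agree with each other. Among the pairs of traces $(y_0,y_1)$ having no splice realized by both models, choose one at minimal Hamming distance. Clearly $y_0\ne y_1$.

Both labellings are isolated. Suppose that $z\ne y_0$ is in the trace of $S_0$ and agrees with $y_0$ on $B$. Then $z$ is strictly closer to $y_1$, and every splice of $(z,y_1)$ is a splice of $(y_0,y_1)$. This contradicts minimality. The argument for $y_1$ is the same, so (18) holds for $j=0,1$.

Take $g=\frac14\sqrt{k/n}$. By (19) and Pinsker's inequality, $\pi_0+\pi_1\ge1-\sqrt{1/8}>1/2$. Hence $\pi_j>1/4$ for some $j$, and $g/k\ge1/(4\sqrt{Nn})$. The bound on $\rho_n$ follows, and Markov's inequality gives $\rho_n\le4\bar\rho_n$. ∎

*Proof of Theorem 4, part 1.* Apply Corollary 2 with $\tau=\ln n$ and $\kappa=\varepsilon=1$. By (7), the exceptional event contributes at most $1/n\le2\mathcal O_n(P)$ to the expectation.

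Let $u=nh_m^2/V_m$. The ratio of the remainder in Corollary 2 to $R_n(V_m,h_m)$ is at most
$$C\,\frac{\min\{\sqrt{2\tau},\,(\operatorname{Log}u+\tau)/\sqrt u\}}{\min\{1,\,\operatorname{Log}(u)/\sqrt u\}} .$$
If $u\le\sqrt\tau$, this is at most $C\tau^{3/4}$. If $u>\sqrt\tau$, the denominator is at least $\operatorname{Log}(u)/(2\sqrt u)$, so the ratio is at most $C(1+\tau/\operatorname{Log}\sqrt\tau)$. Both bounds are at most $C\tau/\ln\tau$. ∎

*Proof of Theorem 4, part 2.* Choose a finite set $A$ and a labelling $y_1$ in the trace of a model $S_1$ but not in that of a model $S_0$. Let $y_0$ be a closest labelling to $y_1$ in the trace of $S_0$. Then $y_0$ is isolated, since any other labelling agreeing with it on $B$ is closer to $y_1$.

Take $g=\frac18\sqrt{k\ln n/n}$, with $n$ large enough that $g\le1/2$. If $\pi_1>1/2$, then (17) gives, under $P_1$,
$$\frac{\mathbb E\,\ell(\hat s)}{\mathcal O_n(P_1)}\ge\frac{ng^2}{4kV\operatorname{Log}(ng^2)}\ge\frac{\ln n}{256\,V\operatorname{Log}(k\ln n)} .$$

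If $\pi_1\le1/2$, then (19) and the data processing inequality give
$$\frac{\ln n}{16}\ge(1-\pi_1)\ln\frac1{\pi_0}-\ln2,$$
so $\pi_0\ge n^{-1/8}/4$. By (18), under $P_0$,
$$\frac{\mathbb E\,\ell(\hat s)}{\mathcal O_n(P_0)}\ge\frac{n^{3/8}\sqrt{\ln n}}{64\,V\sqrt k\operatorname{Log}n}.$$
In both cases the ratio is at least of order $\ln n/\ln\ln n$, uniformly in $\hat s$. ∎

### 7.4. Proof of Proposition 1

Let $\Pi,\Pi'$ be laminar, and let $t\in S_\Pi$ and $t'\in S_{\Pi'}$. The maximal cells of $\Pi\cup\Pi'$ form a partition of $\mathcal X$. Define $u=t$ on the maximal cells that belong to $\Pi$, and $u=t'$ on the others.

On each maximal cell, $u$ agrees with an element of $G$. Every cell of $\Pi$ or $\Pi'$ lies in a maximal cell, so $u\in S_\Pi\cap S_{\Pi'}$. Since $u(x)\in\{t(x),t'(x)\}$ everywhere and conditional excess risks are non-negative, $\ell(u)\le\ell(t)+\ell(t')$. This proves part 2. Taking $G$ to be the two constant classifiers proves sufficiency in part 1.

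Conversely, suppose that cells $I\in\Pi$ and $I'\in\Pi'$ are neither nested nor disjoint. Pick $x_1\in I\setminus I'$, $x_2\in I'\setminus I$ and $x_3\in I\cap I'$. The classifiers $t=\mathbf 1_I$ and $t'=1-\mathbf 1_{I'}$ both equal $1$ at $x_1$ and $0$ at $x_2$.

A splice realized by $S_\Pi$ must therefore equal $1$ at $x_3$, while a splice realized by $S_{\Pi'}$ must equal $0$ there. The two models do not splice on $\{x_1,x_2,x_3\}$. ∎
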